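\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\inc}{{\rm inc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\title{Forcing monochromatic or rainbow induced subgraphs\\ in vertex-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_{can}(k)$ be the least $N$ such that, for every graph $H$ on $k$ vertices, some graph on $N$ vertices contains a monochromatic or a rainbow induced copy of $H$ under every vertex-coloring. In 1992, Eaton and R\"odl placed this function between $k^3$ and $k^4\log k$, up to constant factors. We show that neither exponent is correct:
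$$k^{17/5-o(1)}\leq r_{can}(k)\leq k^{4-\gamma}$$
for an absolute constant $\gamma>0$ and all large $k$. The lower bound holds for almost every $H$. The same bounds hold for the induced vertex-Ramsey function with $k$ colors.
\end{abstract}

\section{Introduction}

Let $G$ and $H$ be graphs. By a \textit{copy} of $H$ in $G$ we always mean an induced subgraph isomorphic to $H$. When $V(G)$ is colored, a copy is \textit{monochromatic} if it receives only one color and \textit{rainbow} if no color appears on it twice. We are interested in how large $G$ must be to make such copies unavoidable.

\begin{definition}
Let $r_{mono}(t,H)$ be the least order of a graph that has a monochromatic copy of $H$ under every vertex-coloring with at most $t$ colors. Let $r_{can}(H)$ be the least order of a graph that has a monochromatic or a rainbow copy of $H$ under every vertex-coloring, with any number of colors. Write $r_{mono}(t,k)$ and $r_{can}(k)$ for the maxima over all graphs $H$ on $k$ vertices.
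\end{definition}

For a fixed number of colors, the first function is known up to a logarithmic factor. We quote the next two theorems in the form recorded in \cite{AM}.

\begin{theorem}[Brown--R\"odl \cite{BR}; see also \cite{ER}]\label{BR}
For each $t\geq 2$ there are positive constants $C_1,C_2$ with $C_1k^2\leq r_{mono}(t,k)\leq C_2k^2\log k$.
\end{theorem}

Rainbow copies on their own can seldom be forced. Extending work of Axenovich \cite{A}, Axenovich and Martin \cite{AM} proved that, apart from a short list of graphs $H$, every graph on more than $k+2$ vertices can be colored with exactly $k$ colors so that no copy of $H$ is rainbow. If either outcome is accepted, then a forcing graph always exists, but the bounds on its order are a polynomial factor apart.

\begin{theorem}[Eaton--R\"odl \cite{ER}]\label{ER}
There are positive constants $c_1,c_2$ with $c_1k^3\leq r_{can}(k)\leq c_2k^4\log k$.
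\end{theorem}

We know of no later improvement of either bound. Here we improve each of them by a power of $k$.

\begin{theorem}\label{summary}
There is an absolute constant $\gamma>0$ such that, for all large $k$,
$$\frac{k^{17/5}}{\log^{22}k}\leq r_{can}(k)\leq k^{4-\gamma}.$$
\end{theorem}

Both inequalities come from stronger statements, which are given in the next section.

\section{Main Result}

A property holds for \textit{almost every} graph on $k$ vertices if the proportion of graphs on $[k]=\{1,\ldots,k\}$ that have it tends to $1$ as $k\to\infty$.

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $\gamma>0$ such that the following hold for large $k$.
\begin{itemize}
\item For almost every graph $H$ on $k$ vertices, and all integers $t$ with $\log^3k\leq t\leq k$,
$$r_{mono}(t,H)>\frac{t^{7/5}k^2}{\log^{21}k}.$$
\item For every graph $H$ on $k$ vertices there is a graph $G$ on at most $k^{4-\gamma}$ vertices that has a monochromatic or a rainbow copy of $H$ under every vertex-coloring. Moreover, every set of at least $|V(G)|/k$ vertices of $G$ contains a copy of $H$.
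\end{itemize}
\end{theorem}

A coloring with $k-1$ colors has no rainbow copy of $H$, so $r_{can}(H)\geq r_{mono}(k-1,H)$. Hence Theorem \ref{main} implies Theorem \ref{summary}. It gives the same two bounds for $r_{mono}(k,k)$.

\begin{remark}
We do not determine the exponent of $r_{can}(k)$. The constant $\gamma$ given by our proof is extremely small, and we have not tried to optimize it.
\end{remark}

Section \ref{Defs} contains the definitions, the construction and the statements of the lemmas. Section \ref{Proof} derives the Main Theorem from them, and Section \ref{LemmaProofs} supplies their proofs.

For the lower bound, we show that a random coloring avoids monochromatic copies unless $G$ contains a large approximate blow-up of $H$. We then show that half of the vertices in a union of many such blow-ups can safely share a single color. The first step uses the container algorithm of Kleitman and Winston \cite{KW}. That copies of a random graph organize themselves into blow-ups also underlies the work of Yuster \cite{Y} and of Fox, Huang and Lee \cite{FHL} on inducibility.

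For the upper bound, we follow the approach of \cite{BR,ER} in placing random blow-ups of $H$ on the lines of a geometry. With about $k$ colors, the lines need about $k^2$ points, so a projective plane has about $k^4$ points. In a smaller geometry, lines share many points and may give conflicting instructions about the edges. Our main tool is a system of lines in which every intersection lies inside one part of one of the two blow-ups, so that no conflict arises. The design is inspired by the counterexamples to the Alon--Saks--Seymour conjecture \cite{HS,G,BBGJK}, and particularly by the signed set-pair systems of Pabbaraju \cite{P}. Our lines supply all but a few vertices of a copy, and the remaining ones are taken from random reserve sets.

\section{Definitions, Lemmas and supplementary results}\label{Defs}

Throughout, $k$ is sufficiently large, $V(H)=[k]$, logarithms are natural, and
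$$\ell=\lceil\log^2k\rceil .$$
The vertices of $H$ are called \textit{labels}. The symbols $\tO$ and $\tT$ hide constant powers of $\log k$. Besides standard tail estimates and Tur\'an's theorem, we use the following two results.

\begin{theorem}[Erd\H{o}s \cite{E}]\label{tournament}
For every $p$ there is a tournament in which, for every set $X$ of at most $p$ vertices, some vertex $i$ satisfies $j\to i$ for all $j\in X$.
\end{theorem}

\begin{theorem}[Haxell \cite{H}]\label{transversal}
If the vertex set of a graph of maximum degree at most $\Delta$, $\Delta\geq1$, is partitioned into parts of size at least $2\Delta$, then some independent set has one vertex in each part.
\end{theorem}

\subsection{Lemmas for the lower bound}

For distinct labels, put $\sigma(i,j)=1$ if $ij\in E(H)$ and $\sigma(i,j)=-1$ otherwise.

\begin{definition}
The graph $H$ is \textbf{typical} if both of the following hold.
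\begin{enumerate}
\item[(T1)] There are no disjoint $\ell$-sets $J,J'\subseteq[k]$ such that $\sigma$ is constant on $J\times J'$.
\item[(T2)] For every $J\subseteq[k]$ and every injection $f:J\to[k]$ without fixed points,
$$\Big|\sum_{i,j\in J,\ i\neq j}\sigma(i,j)\,\sigma(f(i),f(j))\Big|\leq\tfrac12\sqrt{\ell}\,|J|^{3/2},$$
where the sum is over ordered pairs.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
Almost every graph on $k$ vertices is typical.
\end{lemma}

In the rest of this subsection, $H$ is typical and $G$ has at most $k^4$ vertices.

\begin{definition}
A \textbf{placement} is a pair $(v,i)\in V(G)\times[k]$. Two distinct placements $(v,i)$ and $(v',i')$ \textbf{clash} if $v=v'$, or $i=i'$, or exactly one of $vv'\in E(G)$ and $ii'\in E(H)$ holds. A \textbf{partial copy} is a set of placements with no clashes. A \textbf{chart} is a set of placements with distinct vertices. Its \textbf{defect} is the largest number of its members that clash with one member.
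\end{definition}

Thus embeddings of $H$ as an induced subgraph correspond to partial copies of size $k$. We write $V(C)$ for the vertex set of a chart $C$, and say that two vertices \textit{clash in} $C$ if their placements in $C$ do. Charts are \textit{disjoint} if they share no placement; they may still share vertices. We will use the following consequence of (T2).
\begin{enumerate}
\item[(T3)] If $C$ and $C'$ are disjoint charts, then any $\ell$ vertices of $V(C)\cap V(C')$ include two that clash in $C$ or in $C'$.
\end{enumerate}
Indeed, otherwise the map taking the label of each of these vertices in $C$ to its label in $C'$ is an injection without fixed points for which the sum in (T2) equals $\ell(\ell-1)>\ell^2/2$.

For a set $Q$ of placements, let $Q_i$ consist of those with label $i$, and let $\|Q\|$ be the number of nonempty $Q_i$. Give each member of $Q_i$ the \textit{weight} $1/|Q_i|$. We call $Q$ \textit{$\eps$-sparse} if, for each $z\in Q$, the members of $Q$ that clash with $z$ have total weight at most $\eps\|Q\|$.

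\begin{lemma}\label{containers}
Let $P$ be a set of placements and $0<\eps\leq1$. There is a family of at most $\exp(\ell^2/\eps)$ subsets of $P$, each $\eps$-sparse, such that every partial copy in $P$ has all but at most $\ell^2/\eps$ of its placements in a single member of the family.
\end{lemma}

We refer to the members of this family as \textit{containers}. Large containers yield charts of small defect.

\begin{lemma}\label{extract}
Let $Q$ be $\eps$-sparse, where $\eps\leq1/(2\ell)$ and $\|Q\|\geq4\ell$. Let $p,b$ be positive integers, and suppose that $|Q_i|\geq b$ for at least $\max\{p,\|Q\|/2\}$ labels $i$. Then $Q$ contains a chart of size at least $pb/(2\ell)$ and defect at most $4\eps pb+2b$ that uses each label at most $b$ times.
\end{lemma}

For an integer $b$ with $1\leq b\leq k$, set
\begin{equation}\label{lowerpar}
w=\left\lceil\frac{kb}{4\ell}\right\rceil,\qquad \Delta=3\ell^3b,\qquad q=\left\lfloor\frac{k}{\ell^8b^{3/5}}\right\rfloor .
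\end{equation}
A \textit{$b$-chart} is a chart of size $w$ and defect at most $\Delta$. These are our approximate blow-ups.

\begin{lemma}\label{nochart}
If $G$ has no $b$-chart, then $V(G)$ can be colored with at most $100b$ colors so that no copy of $H$ is monochromatic.
\end{lemma}

\begin{lemma}\label{manycharts}
Given at most $q$ $b$-charts with pairwise disjoint vertex sets, one can select at least half of their vertices so that the selected set contains no copy of $H$.
\end{lemma}

\subsection{Lemmas for the upper bound}\label{construction}

Now $H$ is an arbitrary graph on $[k]$. The construction rests on the next lemma, which does not involve $H$.

\begin{lemma}[Block lemma]\label{block}
There are absolute positive integers $r,s,C_0$ with the following property. For every large prime $h$ there are a set $U$ of size $h^{30r}$, a subset $U_0$ of size $o(|U|)$, partitions $\mathcal B_\alpha$ of $U$ into \textbf{blocks}, and partitions $\mathcal T_{\alpha,y}$ of $U$ into \textbf{tiles}, for $\alpha\in[s]$ and $y\in\mathbb F_h$, such that:
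\begin{enumerate}
\item[(1)] Each tile of $\mathcal T_{\alpha,y}$ is a union of blocks of $\mathcal B_\alpha$ and has at most $h^{2r}$ points.
\item[(2)] If $y\neq y'$, and $T\in\mathcal T_{\alpha,y}$ meets $T'\in\mathcal T_{\alpha',y'}$, then $|T\cap T'|\geq h$.
\item[(3)] If in addition $T\cap T'\not\subseteq U_0$, then $T\cap T'$ lies in a single block of $\mathcal B_\alpha$ or in a single block of $\mathcal B_{\alpha'}$.
\item[(4)] Every $S\subseteq U$ with $|S|\leq|U|^{3/4}$ meets at least $|S|/C_0$ blocks of some $\mathcal B_\alpha$.
\end{enumerate}
\end{lemma}

Put $\gamma=1/(120r)$ and $g=k^\gamma$. By Bertrand's postulate we can choose $h$ so that $|U|\leq k^4/g$ and $|U|=\Theta(k^4/g)$. Then $h\geq g^{12}$. Set
$$a=k\ell,\qquad D=\lceil g^5\rceil,\qquad M=\left\lfloor\frac{|U|}{64a^2\ell^2}\right\rfloor,\qquad n=4a\ell^2M,\qquad \tau=\left\lceil\frac{\ell n}{DM}\right\rceil .$$
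It follows that
\begin{equation}\label{upperpar}
M=\tT(k^2/g),\qquad \frac nM=\tT(k),\qquad \tau=\tT(k/g^5),\qquad n\leq\frac{|U|}{16a}\leq|U|^{3/4}.
\end{equation}

Choose $sD$ distinct elements $y\in\mathbb F_h$ and allot $D$ of them to each $\alpha\in[s]$. The resulting pairs $(\alpha,y)$ are the \textit{directions}, and from now on only their tiles are used. A tile has at most $k^{4/15}$ points, so the tiles through one point cover at most $k^{1/3}$ points. A set is \textit{scattered} if no tile contains two of its points.

Independently for each direction and each of its tiles, choose a uniformly random index in $[M]$. For each direction and index, the union of the corresponding tiles is a \textit{line}. There are $sDM$ lines, and a line of direction $(\alpha,y)$ is divided into blocks of $\mathcal B_\alpha$. Next, attach to every line $L$ a list of $\tau$ \textit{reserves}. These are independent random subsets of $U\setminus L$, containing each point independently with probability $1/M$. For $S\subseteq U$ and a family $Z$ of lines or of reserves, let $\inc(S,Z)=\sum_{F\in Z}|F\cap S|$.

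\begin{lemma}\label{geometry}
With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(1)] There is a set $V\subseteq U$, determined by the lines, with $|V|\geq|U|/2$, such that for any two points of $V$ at most one line contains them in different blocks.
\item[(2)] Every line and every reserve has at most $2|U|/M=\tO(k^2)$ points.
\item[(3)] For every scattered set $X$ and every family $Z$ of lines,
$$\inc(X,Z)\leq 2|X||Z|/M+\ell|X|+\ell|Z|.$$
\item[(4)] For every $S\subseteq U$ and every family $Z$ of lines, or of reserves,
$$\inc(S,Z)\leq 2|S||Z|/M+\ell|S|+\sqrt k\,|Z|.$$
\end{enumerate}
\end{lemma}

We now define a random graph $G$ on $V$. In each line, give every block a uniformly random label, shared by all its points. In each reserve, give every point a uniformly random label. All these choices are independent. For each reserve $R$ of a line $L$, they label the set $L\cup R$. Order the lines, and then order the reserves line by line. For distinct $v,v'\in V$, apply the first of these rules that is available.
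\begin{itemize}
\item If a line contains $v$ and $v'$ in different blocks, join them exactly when their labels in that line are adjacent in $H$.
\item If some $L\cup R$ contains $v$ and $v'$, take the first such $R$, and join them exactly when their labels in $L\cup R$ are adjacent in $H$.
\item Leave $v$ and $v'$ nonadjacent.
\end{itemize}

\begin{definition}
Let $S\subseteq V$ have size $n$, and let $\chi:S\to[n]$ be a coloring. The pair $(S,\chi)$ is \textbf{admissible} if each color is used at most $\ell^2M$ times, and at least $DM/5$ lines $L$ contain a set $A_L$ of $a$ points of $S$ that have distinct colors and lie in distinct blocks of $L$.
\end{definition}

Admissibility depends on the lines, but not on the reserves or the labels.

\begin{lemma}\label{admissible}
Assume the conclusions of Lemma \ref{geometry}.
\begin{enumerate}
\item[(1)] Every $n$-subset of $V$, colored injectively, is admissible.
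\item[(2)] If $V$ is colored so that every class has fewer than $n$ points, then there is an admissible pair $(S,\chi)$ in which points with different colors under $\chi$ have different colors in the given coloring.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{copies}
With probability $1-o(1)$, for every admissible pair $(S,\chi)$ the graph $G[S]$ contains a copy of $H$ that is rainbow under $\chi$.
\end{lemma}

\section{Proof of the Main Theorem}\label{Proof}

\noindent\textbf{The lower bound.} By Lemma \ref{typical}, we may assume that $H$ is typical. Let $b=\lfloor t/\ell\rfloor$, and take $w,q$ from (\ref{lowerpar}). Then
$$bwq=\Omega\big(k^2b^{7/5}\ell^{-9}\big)=\Omega\big(k^2t^{7/5}(\log k)^{-20.8}\big).$$
So a graph $G$ on at most $t^{7/5}k^2/\log^{21}k$ vertices has at most $\min\{bwq,k^4\}$ vertices.

Take a maximal family of $b$-charts in $G$ with pairwise disjoint vertex sets. It has at most $bq$ members, so it splits into at most $b$ groups of at most $q$ charts. By Lemma \ref{manycharts}, we can give one color to at least half of the vertices of each group, using a different color for each group. The vertices outside the charts induce a graph with no $b$-chart, and Lemma \ref{nochart} colors them with at most $100b$ further colors. We have colored at least half of $V(G)$ with at most $101b$ colors, and no copy of $H$ is monochromatic.

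Repeat this on the uncolored vertices with new colors. After at most $6\log k$ rounds all vertices are colored, and at most $606\,b\log k\leq t$ colors have been used.

\medskip
\noindent\textbf{The upper bound.} Fix an outcome of the construction in Section \ref{construction} that satisfies Lemmas \ref{geometry} and \ref{copies}. Then $|V|\leq k^{4-\gamma}$, and $n\leq|V|/k$ by (\ref{upperpar}). By Lemma \ref{admissible}(1) and Lemma \ref{copies}, any $n$ vertices of $G$ contain a copy of $H$. This proves the last assertion of the theorem. Now consider any coloring of $V$.

\medskip
\noindent\textbf{CASE 1.} Some color class has at least $n$ vertices.

This class contains a copy of $H$, which is monochromatic.

\medskip
\noindent\textbf{CASE 2.} Every color class has fewer than $n$ vertices.

Take $(S,\chi)$ from Lemma \ref{admissible}(2). Lemma \ref{copies} gives a copy of $H$ that is rainbow under $\chi$, and hence under the given coloring. \done

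\section{Proofs of Lemmas}\label{LemmaProofs}

\subsection{Proof of Lemma \ref{typical}}

Choose $H$ uniformly at random. Property (T1) fails with probability at most $2k^{2\ell}2^{-\ell^2}=o(1)$.

For (T2), fix $J$ and $f$, and let $p=|J|$. At most $p/2$ unordered pairs in $J$ are fixed by $f$, and they contribute at most $p$ to the sum. For the remaining pairs $e$, the arcs $e\to f(e)$ form disjoint directed paths and cycles. Split these arcs into three matchings. Within one matching, the products $\sigma(e)\sigma(f(e))$ are independent uniform signs, and there are at most $p^2/2$ of them. By Hoeffding's inequality, their sum exceeds $z=\sqrt\ell\,p^{3/2}/20$ in absolute value with probability at most $2e^{-\ell p/400}$. Since $p+6z\leq\frac12\sqrt\ell\,p^{3/2}$, property (T2) fails with probability at most $\sum_{p\geq1}6k^{2p}e^{-\ell p/400}=o(1)$. \done

\subsection{Proof of Lemma \ref{containers}}

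Fix an ordering of $P$. Given a partial copy $\phi\subseteq P$, start with $Q=P$. While $Q$ is not $\eps$-sparse, take the first $z\in Q$ that violates the definition. If $z\notin\phi$, delete $z$. If $z\in\phi$, record $z$, and delete it together with all placements that clash with it. The final set $Q$ is $\eps$-sparse and contains every unrecorded member of $\phi$. It is determined by the set of recorded placements, because the algorithm runs in the same way with that set in place of $\phi$.

Consider $\Psi=\sum_i\sum_{j=1}^{|Q_i|}1/j$. While $Q$ is nonempty, $1\leq\Psi\leq5\|Q\|\log k\leq k^2$. Deleting a set of placements lowers $\Psi$ by at least its current weight. So each recording step multiplies $\Psi$ by at most $1-\eps/(5\log k)$, and there are at most $11\ell/\eps\leq\ell^2/\eps$ such steps. The number of possible final sets is at most $(k^5+1)^{11\ell/\eps}\leq\exp(\ell^2/\eps)$. \done

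\subsection{Proof of Lemma \ref{extract}}

First we show that each vertex occurs in fewer than $\ell$ members of $Q$. Suppose that $(v,i_1),\ldots,(v,i_\ell)$ are distinct members. They clash with one another, and the placements that clash with at least one of them have total weight at most $\|Q\|/2$. So at least $\|Q\|/2\geq2\ell$ other labels $j$ have a placement in $Q$ that clashes with none of them. Each such $j$ is adjacent in $H$ to all or to none of $i_1,\ldots,i_\ell$. This contradicts (T1).

Now choose $p$ of the labels with $|Q_i|\geq b$ uniformly at random, and choose $b$ random placements from each of their sets $Q_i$. Given that $z$ is chosen, a placement with a different label $j$ is chosen with probability at most $(2p/\|Q\|)(b/|Q_j|)$. So the expected number of chosen placements that clash with $z$ is at most $2\eps pb+b$. Fix an outcome in which the average over the $pb$ chosen placements is at most this number. At least half of them are involved in at most $4\eps pb+2b$ clashes. Among these, keep one placement for each vertex that occurs. At least $pb/(2\ell)$ placements remain. \done

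\subsection{Proof of Lemma \ref{nochart}}

Apply Lemma \ref{containers} to the set of all placements, with $\eps=\ell^3/k$. There are at most $e^{k/\ell}$ containers. If a container $Q$ had $|Q_i|\geq b$ for at least $k/2$ labels, then Lemma \ref{extract} with $p=\lceil k/2\rceil$ would give a $b$-chart. So in every container more than $k/2$ labels have $|Q_i|<b$.

Let $j=\lceil k/3\rceil$. Each copy of $H$ has all but at most $k/\ell$ of its placements in some container $Q$, so it includes $j$ placements of $Q$ whose labels satisfy $|Q_i|<b$. Hence there is a family of at most $e^{k/\ell}2^kb^j$ vertex sets of size $j$ such that every copy contains one of them. In a uniformly random coloring with $100b$ colors, the expected number of monochromatic sets in this family is at most
$$e^{k/\ell}2^kb^j(100b)^{1-j}\leq100\,b\,e^{k/\ell}\,2^k\,100^{-k/3}<1 .$$
So some coloring has none. \done

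\subsection{Proof of Lemma \ref{manycharts}}

Put
$$x=\lceil\Delta^{2/5}\rceil,\qquad m=\lceil\ell^5x^{3/2}\rceil,\qquad u=2\ell m/x .$$
A \textit{fragment} is a chart of size $m$ with distinct labels and defect at most $5\ell^3x$.

Let $W$ be one of the given $b$-charts. Choose a maximal family $\mathcal F$ of fragments with vertices in $V(W)$, disjoint from $W$ and from one another, such that each vertex occurs in at most $x$ of them. Call a vertex \textit{saturated} if it occurs in exactly $x$.

\claim{1} At most $w/10$ vertices of $W$ are saturated.

We use matrices indexed by $V(W)$, with the entrywise inner product. For $C\in\mathcal F$, let $A_C(v,v')=\sigma(i,i')$ if $(v,i)$ and $(v',i')$ are distinct members of $C$. If $v,v'$ clash in $W$, let $B(v,v')$ be $1$ or $-1$ according as $vv'$ is an edge of $G$ or not. All other entries are zero. Thus $\langle B,B\rangle\leq w\Delta$.

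By (T3) and Tur\'an's theorem, at least $m(m/\ell-1)$ ordered pairs in $V(C)$ clash in $W$ or in $C$. At most $5\ell^3xm$ of them clash in $C$. A pair that clashes in $W$ but not in $C$ contributes $1$ to $\langle B,A_C\rangle$. Therefore
\begin{equation}\label{signal}
\langle B,A_C\rangle\geq m(m/\ell-1)-10\ell^3xm\geq\frac{m^2}{2\ell}.
\end{equation}

Let $C,C'\in\mathcal F$ be distinct. On $V(C)\cap V(C')$, the pairs that clash in $C$ or in $C'$ form a graph of maximum degree at most $10\ell^3x$. By (T3) this graph has no independent $\ell$-set, so it has at most $16\ell^4x$ vertices. Now (T2) gives
$$|\langle A_C,A_{C'}\rangle|\leq\tfrac12\sqrt\ell\,|V(C)\cap V(C')|^{3/2}\leq2\ell^{5/2}\sqrt x\,|V(C)\cap V(C')| .$$
For fixed $C$, the sum of these terms over $C'\neq C$ is at most $2\ell^{5/2}x^{3/2}m\leq m^2$. So $A=\sum_{C\in\mathcal F}A_C$ satisfies $\langle A,A\rangle\leq2|\mathcal F|m^2$. By (\ref{signal}) and the Cauchy--Schwarz inequality,
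$$\left(\frac{|\mathcal F|m^2}{2\ell}\right)^2\leq\langle B,A\rangle^2\leq 2w\Delta|\mathcal F|m^2 .$$
As $\Delta\leq x^{5/2}$, we obtain $|\mathcal F|m\leq8\ell^2w\Delta/m\leq8wx/\ell^3$. This proves Claim 1.

\medskip
Let $P$ consist of the placements on unsaturated vertices of $W$ that belong neither to $W$ nor to a member of $\mathcal F$. By maximality, $P$ contains no fragment. Form a random set $I$ of labels by including each label independently with probability $1/(10x)$. We use the same $I$ for all the given charts.

\claim{2} With probability at least $1-e^{-u/4}$, every partial copy in $P$ with all its labels in $I$ has size less than $u$.

Apply Lemma \ref{containers} to $P$ with $\eps=\ell^3/u$. Since $u\geq2\ell^6$, we have $\eps\leq1/(2\ell)$. Every container has $\|Q\|<2\ell m$. Otherwise Lemma \ref{extract}, with $p=2\ell m$ and one placement per label, would give a chart with distinct labels, size at least $m$ and defect at most $4\ell^3x+2$. Such a chart contains a fragment.

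The expected number of labels of $Q$ that lie in $I$ is therefore at most $u/10$. This number reaches $u/2$ with probability at most $(e/5)^{u/2}$. There are at most $e^{u/\ell}$ containers, so with probability at least $1-e^{-u/4}$ it is below $u/2$ for all of them. The partial copies in question then have size less than $u/2+u/\ell<u$. This proves Claim 2.

\medskip
Select a vertex of $W$ if it is unsaturated and none of its placements in $W$ or in members of $\mathcal F$ has a label in $I$. An unsaturated vertex has at most $x$ such placements, so it is selected with probability at least $9/10$. Do this for every given chart. By Claim 1 and Markov's inequality, at least half of all their vertices are selected with probability at least $3/5$. With probability $1-o(1)$, we also have $|I|\geq k/(20x)$, and the conclusion of Claim 2 holds for every chart. Fix $I$ with all these properties.

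Suppose that the selected set contains a copy of $H$. For each chart $W$, the placements of this copy with vertex in $V(W)$ and label in $I$ lie in the corresponding set $P$. Hence $|I|<qu$. But $m=O(\ell^{6.8}b^{3/5})$, so (\ref{lowerpar}) gives $qu=2q\ell m/x=o(k/x)$, a contradiction. \done

\subsection{Proof of Lemma \ref{block}}

Fix a tournament on $[d]$ given by Theorem \ref{tournament} with $p=4000$. Let $\mathcal C=\{0,1,2\}^d$, with any linear order, and put $r=3^d$. The elements of $\mathcal C$ will index the coordinates of $U$. Write $N^+[i]=\{i\}\cup\{j:i\to j\}$, and define
$$E_{ii}=\{c\in\mathcal C:c_i=2\},\qquad E_{ij}=\{c\in\mathcal C:c_i=0,\ c_j=1\}\quad(i\neq j).$$
A \textit{pattern} is a pair $(i,\varphi)$, where $\varphi:N^+[i]\to\mathcal C$ is injective and $\varphi(j)\in E_{ij}$ for every $j\in N^+[i]$. Let $s$ be the number of patterns, and identify them with the elements of $[s]$.

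\claim{1} Let $\mathcal G\subseteq\mathcal C$ have size at least $r/6$. For each $c\in\mathcal G$, let $J_c\subseteq[d]$ have size at most $7$. Then some pattern $(i,\varphi)$ has $\varphi(j)\in\mathcal G$ and $j\notin J_{\varphi(j)}$ for all $j\in N^+[i]$.

Call a pair $(i,j)$, possibly with $i=j$, \textit{poor} if $|\mathcal G\cap E_{ij}|<r/100$. Under the uniform measure on $\mathcal C$, the indicators of $\mathcal G$ and $E_{ij}$ then have covariance less than $1/100-1/54<-1/120$. If $p$ poor pairs use pairwise disjoint sets of indices, their events $E_{ij}$ are independent. Indicators have variance at most $1/4$, so Bessel's inequality gives $4p/120^2\leq1/4$, that is, $p\leq900$. Hence some set of at most $1800$ indices meets every poor pair.

Add to this set every index that lies in more than $r/200$ of the sets $J_c$; there are at most $1400$ of these. Call the resulting set $X$, and choose $i$ with $j\to i$ for all $j\in X$. Then $N^+[i]\cap X=\emptyset$. For each $j\in N^+[i]$ there are thus at least $r/200\geq d$ elements $c\in\mathcal G\cap E_{ij}$ with $j\notin J_c$. Choosing distinct values $\varphi(j)$ among them proves Claim 1.

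\claim{2} A set $\Omega$ of size $h^{30}$ has partitions $\pi_1,\ldots,\pi_d$ into \textit{cells} of size $h^2$ such that:
\begin{enumerate}
\item[(a)] At most $h^5$ points are \textit{exceptional}, meaning that their cells in two different partitions have a second common point.
\item[(b)] For every $Y\subseteq\Omega$ with $|Y|\leq h^{27}$, there are sets $J_Y(z)\subseteq[d]$, $z\in Y$, each of size at most $7$, such that $j\in J_Y(z)\cup J_Y(z')$ whenever distinct $z,z'\in Y$ share a cell of $\pi_j$.
\end{enumerate}

Choose the partitions independently and uniformly. The expected number of exceptional points is at most $d^2h^4$, so (a) holds with probability $1-o(1)$.

For (b), it suffices that every nonempty $Y$ with $|Y|\leq h^{27}$ has a point that shares its cell with another point of $Y$ in at most $7$ of the partitions. We can then remove such points one at a time, letting $J_Y(z)$ record these partitions at the moment when $z$ is removed.

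Fix $Y$ of size $p=\delta|\Omega|$, where $\delta\leq h^{-3}$. For each partition, reveal the positions of the points of $Y$ one at a time. At each of these $dp$ steps, the point lands in a cell containing an earlier point with conditional probability at most $2\delta h^2$. If $Y$ has no point of the required kind, this happens at least $4p$ times. The probability that some $p$-set has no such point is therefore at most
$$(e/\delta)^p\,2^{dp}\,(2\delta h^2)^{4p}\leq(2^{d+6}/h)^p .$$
The sum over $p\geq1$ is $o(1)$. This proves Claim 2.

\medskip
Identify each cell with $\mathbb F_h^2$, and call its affine lines of slope $y$ the \textit{$y$-rows}. Let $U=\Omega^{\mathcal C}$, and let $U_0$ consist of the points with an exceptional coordinate. Then $|U_0|\leq rh^{-25}|U|$. For a pattern $\alpha=(i,\varphi)$, the tile of $\mathcal T_{\alpha,y}$ through $v=(v_c)_{c\in\mathcal C}$ is the product set whose factor in coordinate $c$ is
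$$\begin{cases}
\text{the $\pi_j$-cell of $v_c$}, & \text{if } c=\varphi(j),\ j\in N^+[i],\\
\text{the $y$-row through $v_c$ in its $\pi_i$-cell}, & \text{if } c_i=1, \text{ or if } c_i=2 \text{ and } c<\varphi(i),\\
\{v_c\}, & \text{otherwise.}
\end{cases}$$
The first two cases are exclusive by the definition of $E_{ij}$. The block of $\mathcal B_\alpha$ through $v$ is obtained by replacing each row with $\{v_c\}$. These sets form partitions of $U$, and (1) holds.

\claim{3} Properties (2) and (3) hold.

Let $T,T'$ be tiles through $v$, with patterns $(i,\varphi),(i',\varphi')$ and distinct slopes. By symmetry, assume that either $i\to i'$, or $i=i'$ and $\varphi(i)\leq\varphi'(i)$. In coordinate $\varphi(i')$, the factor of $T$ is a cell of $\pi_{i'}$, and the factor of $T'$ is this cell or one of its rows. So $|T\cap T'|\geq h$.

For (3), take $v\notin U_0$. Suppose that the two factors share more than one point in a coordinate $c$ outside the image of $\varphi$. There the factor of $T$ is a row of a $\pi_i$-cell. Since $v_c$ is not exceptional, the factor of $T'$ also comes from $\pi_i$. It is not a row, because the slopes differ. So $i\in N^+[i']$ and $c=\varphi'(i)$. This rules out $i\to i'$, and hence $i=i'$, $c_i=2$ and $c\geq\varphi(i)$. But then the factor of $T$ is not a row, a contradiction. Thus $T\cap T'$ lies in the block of $\mathcal B_{(i,\varphi)}$ through $v$. This proves Claim 3.

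\claim{4} Property (4) holds with $C_0=(2^d+1)^r$.

Let $S$ be nonempty. For $v\in S$ and $c\in\mathcal C$, consider the points of $S$ that agree with $v$ in all coordinates before $c$. Let $Y(v,c)$ consist of the $h^{27}$ elements of $\Omega$ that occur most often in coordinate $c$ of these points, with ties broken by a fixed order. If $v_c\in Y(v,c)$, put $J_c(v)=J_{Y(v,c)}(v_c)$. Otherwise put $J_c(v)=*$.

When $J_c(v)=*$, requiring agreement with $v$ in coordinate $c$ as well divides the number of agreeing points by at least $h^{27}$. Since $|S|\leq h^{45r/2}$, this happens for at most $5r/6$ coordinates.

Choose $S'\subseteq S$ with $|S'|\geq|S|/C_0$ on which the sequence $(J_c(v))_{c\in\mathcal C}$ is constant, say equal to $(J_c)$. Apply Claim 1 with $\mathcal G=\{c:J_c\neq*\}$ to obtain a pattern $\alpha=(i,\varphi)$. Suppose that distinct $v,v'\in S'$ share a block of $\mathcal B_\alpha$, and let $c$ be the first coordinate in which they differ. Then $c=\varphi(j)$ for some $j$, and $v_c,v'_c$ are distinct points of $Y(v,c)=Y(v',c)$ in the same cell of $\pi_j$. Claim 2(b) gives $j\in J_c$, contrary to the choice of $\alpha$. So the points of $S'$ lie in distinct blocks. \done

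\subsection{Proof of Lemma \ref{geometry}}

(1) Fix $v\in U$ and two directions, with tiles $T,T'$ through $v$. By Lemma \ref{block}(2), the common refinement of the two partitions into tiles has at most $|U|/h$ parts. A part disjoint from $T\cup T'$ lies on both lines through $v$ with probability $1/M^2$. A part contained in exactly one of $T,T'$ does so with probability $1/M$, and there are at most $k^{1/3}$ of those. Call $v$ \textit{bad} if, for some two directions, the lines through $v$ meet outside $T\cap T'$. The probability of this is at most
$$(sD)^2\left(\frac{|U|}{hM^2}+\frac{k^{1/3}}M\right)=\tO(1/g)=o(1).$$
Let $V$ consist of the points outside $U_0$ that are not bad. By Markov's inequality, $|V|\geq|U|/2$ with probability $1-o(1)$. If two lines contain $v,v'\in V$, then they have different directions and $v'\in T\cap T'$. By Lemma \ref{block}(3), one of the two lines has $v$ and $v'$ in the same block.

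(2) Given the lines in the case of a reserve, each of these sizes is a sum of independent terms in $[0,k^{1/3}]$ with mean at most $|U|/M$. Since $|U|/M\geq k^2$, and there are at most $k^4$ lines and reserves, Chernoff's bound applies.

(3) If $X$ is scattered, $\inc(X,Z)$ is a sum of independent indicators, one for each point of $X$ and each direction. Its mean is $\mu=|X||Z|/M$. Such a sum exceeds $2\mu+z$ with probability at most $e^{(e-1)\mu-2\mu-z}\leq e^{-z}$. Take $z=\ell(|X|+|Z|)$. The union bound over nonempty $X$ and $Z$ gives $\sum_{i,j\geq1}(k^4e^{-\ell})^{i+j}=o(1)$.

(4) For reserves, the argument in (3) applies to every set $S$, after conditioning on the lines. For lines, greedily partition $S$ into at most $k^{1/3}$ scattered sets and add up the inequalities in (3). \done

\subsection{Proof of Lemma \ref{admissible}}

(1) By Lemma \ref{block}(4), there are $\alpha$ and $S'\subseteq S$, with $|S'|\geq n/C_0\geq2aM$, such that the points of $S'$ lie in distinct blocks of $\mathcal B_\alpha$. Consider the $D$ directions $(\alpha,y)$, and let $Z$ consist of their lines that contain at least $a$ points of $S'$. In each direction the other lines contain at most $aM\leq|S'|/2$ points of $S'$. Lemma \ref{geometry}(4) gives
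$$D|S'|/2\leq\inc(S',Z)\leq2|S'||Z|/M+\ell|S'|+\sqrt k\,DM .$$
The last two terms are $o(D|S'|)$, so $|Z|\geq DM/5$.

(2) We have $|V|\geq8an$. By merging color classes greedily, we find $4a$ disjoint unions of classes, each of size between $n$ and $2n$. Inside each union take $\ell^2M$ disjoint sets of size $4a$. Apply Theorem \ref{transversal} to all these sets, joining two points when they share a tile. We obtain sets $X_1,\ldots,X_{4a}$ of size $\ell^2M$, one in each union, such that $S=\bigcup_jX_j$ is scattered. Let $\chi$ take the value $j$ on $X_j$.

If $Z_j$ is the family of lines that meet $X_j$, then $\inc(X_j,Z_j)=sD|X_j|$. Lemma \ref{geometry}(3) yields $|Z_j|\geq(1/2-o(1))sDM$. So on average a line meets at least $(2-o(1))a$ of the $4a$ sets $X_j$, and at least a quarter of the lines meet $a$ or more. On such a line $L$, form $A_L$ by taking one point from each of $a$ different sets $X_j$. These points lie in distinct blocks because $S$ is scattered. \done

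\subsection{An auxiliary lemma on missing labels}

A line may lack some labels. The next lemma lets a reserve supply them without spoiling the labels that are present.

\begin{lemma}\label{repair}
Let $A$ and $B$ be disjoint sets of size at least $a/2$. Let $\Gamma$ be a graph on $A\cup B$ with maximum degree at most $g^2$ and no edge inside $A$. Label the vertices independently and uniformly from $[k]$. With probability at least $1-e^{-\tau}$, the labeling of $A$ is such that, conditional on it, $\Gamma$ has an independent set carrying all $k$ labels with probability at least $1/2$.
\end{lemma}

\noindent\textbf{Proof.} We examine the labels through questions of the form ``does $v$ have label $i$?'' If this question has not been asked, and no question about $v$ has been answered yes, then the answer is yes with conditional probability at least $1/k$. A \textit{search} for $i$ asks up to $\lceil a/8\rceil$ such questions and stops at the first yes. It fails with conditional probability at most $e^{-\ell/8}$.

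Call a label \textit{safe} if it appears on two vertices of $A$ with no common neighbor. Fix a set of $\tau$ labels and treat them in turn. For each, search for a vertex of $A$ with that label. Then search for a second among the vertices having no common neighbor with the first. There are always enough vertices to ask about, since at most $2\tau$ labels are known and at most $g^4$ vertices are excluded by common neighbors. So all $\tau$ labels are unsafe with probability at most $(2e^{-\ell/8})^\tau$. The probability that there are $\tau$ or more unsafe labels is at most $(2ke^{-\ell/8})^\tau\leq e^{-\tau}$.

Fix a labeling of $A$ with fewer than $\tau$ unsafe labels, and fix two witnesses for each safe label. Say that two vertices of $B$ \textit{interfere} if they are adjacent, or if they are adjacent, respectively, to the two witnesses of one safe label. A vertex interferes with at most $g^2+g^4$ others. For each unsafe label in turn, search for a vertex of $B$ with that label that interferes with none of those already found. Since $\tau(1+g^2+g^4)=o(a)$, there are enough vertices to ask about. All searches succeed with probability at least $1-ke^{-\ell/8}\geq1/2$.

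The vertices found are pairwise nonadjacent. For each safe label, at least one witness has no neighbor among them. Adding these witnesses gives the required set. \done

\subsection{Proof of Lemma \ref{copies}}

Condition on lines that satisfy their part of Lemma \ref{geometry}. Fix an admissible pair $(S,\chi)$, a list of $\lceil DM/5\rceil$ lines as in the definition, and their sets $A_L$. The reserves and labels are still random.

For a reserve $R$, let $K_R$ be the graph on $S$ that joins two points if they have the same color, or lie on a common line, or both lie in $L'\cup R'$ for a reserve $R'$ of a line $L'$ with $R'$ preceding $R$. Define $K$ in the same way using all reserves, so that $K_R\subseteq K$. Call a reserve $R$ of a listed line $L$ \textit{light} if
\begin{equation}\label{light}
e(K_R)\leq\sqrt g\,k^2n\qquad\text{and}\qquad\sum_{v\in A_L}\deg(K_R,v)\leq\sqrt g\,k^3 .
\end{equation}
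Whether $R$ is light is determined by the earlier reserves.

\claim{1} If the conclusions of Lemma \ref{geometry} hold, then all but $o(DM)$ listed lines have only light reserves.

Let $Z$ be the family of lines with more than $4n/M$ points in $S$, or the family of such reserves. Then $|Z|\leq M\,\inc(S,Z)/(4n)$. Lemma \ref{geometry}(4) gives $\inc(S,Z)\leq\frac34\inc(S,Z)+\ell n$, so $\inc(S,Z)\leq4\ell n$. Treating the members of $Z$ separately, and using Lemma \ref{geometry}(2), we obtain
\begin{align*}
\sum_L|L\cap S|^2&\leq\frac{4n}M\cdot sDn+4\ell n\cdot\frac{2|U|}M,\\
\sum_L\ \sum_{R\text{ of }L}|R\cap S|\,|(L\cup R)\cap S|&\leq\frac{4n}M\cdot5sD\tau n+4\ell n\cdot\frac{4|U|}M .
\end{align*}
By (\ref{upperpar}), both bounds are $\tO(k^2n)$. At most $n\ell^2M$ pairs have the same color. Hence $e(K)=\tO(k^2n)$, which gives the first inequality in (\ref{light}). Each point lies on $sD$ lines, so summing over the listed lines gives
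$$\sum_L\sum_{v\in A_L}\deg(K,v)\leq2sD\,e(K)=\tO(DMk^3).$$
The inner sum therefore exceeds $\sqrt g\,k^3$ for only $o(DM)$ lines. This proves Claim 1.

\medskip
For a reserve $R$ of a listed line $L$, let $\Gamma_R$ be the graph on $A_L\cup(R\cap S)$ formed by the edges of $K_R$ with at least one end in $R$. Say that $R$ \textit{succeeds} if $\Gamma_R$ has an independent $k$-set carrying all labels, in the labeling of $L\cup R$.

Such a set is a rainbow copy of $H$ in $G$. Indeed, two of its points in $A_L$ have different colors and lie in different blocks of $L$, so their adjacency is decided by $L$. Any other two of its points are nonadjacent in $K_R$. They therefore have different colors, and their adjacency is decided by $L\cup R$.

Say that a listed line \textit{fails} if all its reserves are light and none succeeds.

\claim{2} Conditional on the reserves and labels belonging to all earlier lines, a listed line $L$ fails with probability at most $e^{-\tau/4}$.

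Reveal the reserves of $L$ in order, without their labels. If the next reserve $R$ is light, then the expected number of edges of $\Gamma_R$ is at most
$$\frac{\sqrt g\,k^2n}{M^2}+\frac{\sqrt g\,k^3}{M}=\tO(g^{3/2}k)=o(g^2a).$$
Also, $|R\cap S|$ is binomial with mean at least $n/(2M)=2a\ell^2$. So with conditional probability $1-o(1)$ we have $|R\cap S|\geq a$ and $e(\Gamma_R)\leq g^2a/4$. Call $R$ \textit{usable} if these two inequalities hold. The probability that more than $\tau/2$ reserves of $L$ are light but not usable is at most $2^\tau(o(1))^{\tau/2}\leq e^{-\tau}$.

If $R$ is usable, delete from $\Gamma_R$ the vertices of degree greater than $g^2$. There are at most $a/2$ of them. The points of $A_L$ lie in distinct blocks and so have independent labels. Thus Lemma \ref{repair} applies to the remaining graph. Reveal the labels of $L$. With probability at least $1-\tau e^{-\tau}$, every usable reserve now has conditional success probability at least $1/2$. The labelings of different reserves are independent. Hence $L$ fails with probability at most
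$$e^{-\tau}+\tau e^{-\tau}+2^{-\tau/2}\leq e^{-\tau/4}.$$
This proves Claim 2.

\medskip
By Claim 2, the probability that at least $DM/10$ listed lines fail is at most
$$2^{DM}e^{-\tau DM/40}\leq2^ne^{-\ell n/40}.$$
There are at most $k^{8n}$ admissible pairs, and $(2k^8e^{-\ell/40})^n=o(1)$. So with probability $1-o(1)$, fewer than $DM/10$ listed lines fail for every admissible pair. Together with Lemma \ref{geometry} and Claim 1, this shows that for every admissible pair some reserve succeeds. \done

\section{Concluding remarks}

\noindent\textbf{Open question: the exponent}\\
Does $\log r_{can}(k)/\log k$ converge, and if so, to what? By Theorem \ref{summary}, all its limit points lie in $[17/5,\,4-\gamma]$. One source of loss in our lower bound is Claim 1 in the proof of Lemma \ref{manycharts}, where two fragments may share about $x$ vertices. It would be interesting to know whether the exponent is at least $7/2$.

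\medskip
\noindent\textbf{Other numbers of colors}\\
Our construction is designed for about $k$ colors. We do not know whether $r_{mono}(t,k)\leq t^{2-\eta}k^{2+o(1)}$ holds for all $t\leq k$ with a single $\eta>0$. For a fixed number $t\geq3$ of colors, our results leave open whether the logarithm in Theorem \ref{BR} is needed.

\begin{thebibliography}{99}

\bibitem{A} M. Axenovich, On subgraphs induced by transversals in vertex-partitions of graphs, \textit{Electron. J. Combin.} \textbf{13} (2006), R36.

\bibitem{AM} M. Axenovich and R. Martin, Avoiding rainbow induced subgraphs in vertex-colorings, \textit{Electron. J. Combin.} \textbf{15} (2008), R12; arXiv:1605.06172.

\bibitem{BBGJK} K. Balodis, S. Ben-David, M. G\"o\"os, S. Jain and R. Kothari, Unambiguous DNFs and Alon--Saks--Seymour, \textit{Proc. 62nd IEEE FOCS} (2021).

\bibitem{BR} J. I. Brown and V. R\"odl, A Ramsey type problem concerning vertex colourings, \textit{J. Combin. Theory Ser. B} \textbf{52} (1991), 45--52.

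\bibitem{ER} N. Eaton and V. R\"odl, A canonical Ramsey theorem, \textit{Random Structures Algorithms} \textbf{3} (1992), 427--444.

\bibitem{E} P. Erd\H{o}s, On a problem in graph theory, \textit{Math. Gaz.} \textbf{47} (1963), 220--223.

\bibitem{FHL} J. Fox, H. Huang and C. Lee, A solution to the inducibility problem for almost all graphs, manuscript.

\bibitem{G} M. G\"o\"os, Lower bounds for clique vs.\ independent set, \textit{Proc. 56th IEEE FOCS} (2015).

\bibitem{H} P. E. Haxell, A note on vertex list colouring, \textit{Combin. Probab. Comput.} \textbf{10} (2001), 345--347.

\bibitem{HS} H. Huang and B. Sudakov, A counterexample to the Alon--Saks--Seymour conjecture and related problems, \textit{Combinatorica} \textbf{32} (2012), 205--219.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \textit{Discrete Math.} \textbf{41} (1982), 167--172.

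\bibitem{P} C. Pabbaraju, Optimal unambiguous DNFs and Alon--Saks--Seymour, arXiv:2608.02533 (2026).

\bibitem{Y} R. Yuster, On the exact maximum induced density of almost all graphs and their inducibility, \textit{J. Combin. Theory Ser. B} \textbf{136} (2019), 81--109.

\end{thebibliography}

\end{document}
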